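# Closed-shell vector solitons: a sharp stability criterion at strong saturation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider (2+1)-dimensional solitons in a saturable medium that consist of a fundamental beam and any number of higher modes, with vortices entering in pairs of opposite charge. At large power we reduce their nonlinear stability to finitely many explicit inequalities, linear in the partial powers. The state (0,+1,−1) is proved stable against arbitrary small perturbations whenever neither vortex is stronger than the fundamental beam. Nearby solitons with two perpendicular dipoles are stable as well. Many other states of zero angular momentum are proved unstable.

---

Mutually incoherent beams in a self-focusing medium share one induced waveguide, and each can occupy a different mode of it. In this way vortices and multipoles, which break up when launched alone, can become parts of robust self-trapped beams [1]. The basic question is which combinations of modes survive.

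Solitons with $N$ components of different topological charges were introduced by Musslimani *et al.* [2]. Desyatnikov *et al.* [3] propagated them numerically in a saturable medium. The state (0,+1,+1) broke up, whereas (0,+1,−1) lasted for about $10^3$ diffraction lengths, which they attributed to its zero angular momentum. With added noise, however, its components developed slowly growing modulations. They also found numerically stable solitons with two perpendicular dipoles. Later, Yang and Pelinovsky [4] established the linear stability of two-component vortex and dipole solitons near cutoff. Pairs of opposite vortices were studied, largely numerically, in Refs. [5,6]. For a gravitational analogue, nonlinear stability is known under perturbations that keep the spherical symmetry [7]. We know of no published proof that (0,+1,−1) is nonlinearly stable, and of no criterion for general $N$.

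This Letter supplies both at strong saturation. First, we prove a criterion for any number of components, none of which has to be weak. When the lowest modes are filled with nonincreasing powers, it is necessary and sufficient apart from a borderline case. Second, we deduce the stability of crossed-dipole solitons and give an exact mechanism for modulations of the kind seen in Ref. [3].

We use the energy–momentum method [8] with all overlaps of the components fixed, as is done for orthonormal orbitals [9]. The criterion is a second variation of Dirichlet eigenvalues of a disk. Such variations go back to Rayleigh, and Osting and Kao showed that the disk locally minimizes certain combinations of the first three eigenvalues [10]. Our main task is to prove that this shape problem controls the wave equation.

The model is that of Ref. [3],

$$i\partial_zE_a+\Delta E_a-\frac{E_a}{1+|E|^2}=0,\qquad a=1,\dots,N. \tag{1}$$

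It is globally well posed in $H^1(\mathbb R^2)$ and conserves its Hamiltonian [11]. Being $U(N)$ invariant, it also conserves the whole Gram matrix $M_{ab}=\int E_a\bar E_b$. The *orbit* $\mathcal O$ of a soliton is generated by translations and by the group $G$ of unitary matrices commuting with $M$. The soliton is *stable* if solutions that start sufficiently close to it in $H^1$ remain, for all $z$, in any prescribed $H^1$ neighborhood of $\mathcal O$.

A *shell* $\alpha=(m,k)$, with $m\ge0$ and $k\ge1$, consists of the components

$$U_\alpha(r)\,e^{\pm im\theta-i\beta_\alpha z},$$

where $U_\alpha$ has $k-1$ positive zeros. It has $g_\alpha$ components, one if $m=0$ and two otherwise, each of power $P_\alpha>0$. Its angular momentum is zero. We order shells by $j_\alpha$, the $k$th positive zero of $J_m$. By Siegel's theorem [12], Bessel functions of different nonnegative integer orders have no common positive zero. For each shell we may therefore set

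$$\Lambda_l=\frac{j_\alpha J_{|l|}'(j_\alpha)}{J_{|l|}(j_\alpha)}\quad(|l|\ne m),\qquad \Lambda_{\pm m}=1,$$

and for a set $\mathcal S$ of shells define

$$D_n=\sum_{\alpha\in\mathcal S}P_\alpha c_n(\alpha),\qquad c_n(\alpha)=g_\alpha j_\alpha^2\Big[1+\tfrac12(\Lambda_{n+m}+\Lambda_{n-m})\Big]. \tag{2}$$

**Theorem 1.** *Fix a finite set $\mathcal S$ containing $(0,1)$, and fix the ratios of the $P_\alpha$. For every sufficiently large total power, Eq. (1) has a soliton with these shells and powers, and the following holds.*

*(a) If $\mathcal S$ consists of the lowest shells, $P_\alpha$ is nonincreasing in $j_\alpha$, and $D_n>0$ for all $n\ge2$, the soliton is stable.*

*(b) If $D_n<0$ for some $n\ge2$, the soliton has an exponentially growing linear mode and is not stable.*

Along this family the saturation parameter $s=1-\beta_{01}$ of Ref. [3] tends to 1. Since $\Lambda_l>0$ for $l\ge j_\alpha$, only the values $n<\max(m+j_\alpha)$ need checking.

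Before the proof we evaluate the criterion. The Bessel recurrences give $\Lambda_{m+1}=-m-1$, $\Lambda_{m-1}=m-1$, and

$$(l-\Lambda_l)(\Lambda_{l+1}+l+1)=j_\alpha^2\qquad(l\ge0,\ l\ne m-1,m).$$

Hence $D_0>0$ and $D_1=0$. Also $c_2=j_\alpha^4/4$ for $m=1$, and otherwise

$$c_2=-g_\alpha j_\alpha^2\Big[1+\frac{j_\alpha^2}{2(m^2-1)}\Big]. \tag{3}$$

With the tabulated zeros, the four lowest shells give:

| shell | $j_\alpha^2$ | $c_2$ | $c_3$ |
|---|---|---|---|
| (0,1) | 5.7832 | 10.94 | 18.61 |
| (1,1) | 14.6820 | 53.89 | 33.81 |
| (2,1) | 26.3746 | −284.62 | 140.25 |
| (0,2) | 30.4713 | 433.78 | −143.58 |

For these shells $c_n>0$ whenever $n\ge4$. Indeed, once $j_{l1}>j_\alpha$, the number $\Lambda_l$ is the minimum of $\int_0^1[f'^2+(l^2/r^2-j_\alpha^2)f^2]\,r\,dr$ with $f(1)=1$, so it increases with $l$. This settles the first two shells. For the third, $\Lambda_{n+2}>\Lambda_5\approx2.32$ and $\Lambda_{n-2}\ge-3$. For the fourth, $\Lambda_n\ge\Lambda_4\approx-0.50$.

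At large total power we thus obtain the following.

- **The state (0,+1,−1) is stable for every ratio $0<P_{11}/P_{01}\le1$.**
- **Every state (0,+m,−m) with $m\ge2$ is unstable if $P_{m1}\ge0.04P_{01}$.** Here Eq. (3) gives $-c_2\approx285,\,289,\,336,\,401$ for $m=2,\dots,5$, and $-c_2>3j_{61}^2>296$ for $m\ge6$.
- With nonincreasing powers, (0,±1,±2) is stable below and unstable above the threshold $P_{21}\approx0.0384P_{01}+0.1893P_{11}$.
- Adding the shell (0,2) raises this threshold by about $1.524P_{02}$, because the ordering of the powers keeps $D_3>0$.

In particular, with equal powers, filling the lowest three or six modes gives a stable soliton, while filling five or eight gives an unstable one.

We now turn to the proof. Let $p_\alpha$ be proportional to $P_\alpha$, with $\sum g_\alpha p_\alpha j_\alpha^2=\pi$. From here on, $D_n$ is computed with $p_\alpha$. For large $R$ put $L=\ln R^2$ and $E=R\sqrt L\,\Psi(\mathbf r/R,z/R^2)$. Then $P_\alpha=R^4Lp_\alpha$, so all large powers are covered. The Hamiltonian becomes

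$$H=\int|\nabla\Psi|^2+F(|\Psi|^2),\qquad F(I)=\frac{\ln(1+R^2LI)}{L}.$$

We write $W=F'=R^2/(1+R^2LI)$, so that $W'=-LW^2$.

A unitary transformation replaces $e^{\pm im\theta}$ by $\sqrt2\cos m\theta$ and $\sqrt2\sin m\theta$. The soliton is then $e^{-i\mu z}\Phi$ with a diagonal matrix $\mu$, where

$$\Phi_a=\sqrt{p_a}\,\varphi_a,\qquad h\varphi_a=\mu_a\varphi_a,\qquad h=-\Delta+W(|\Phi|^2),$$

and the $\varphi_a$ are real and orthonormal. Its Gram matrix is $M_0=\mathrm{diag}(p_a)$. Put $\rho=|\Phi|$ and $e=\Phi/\rho$. Let $\Phi^0$ be built in the same way from the Dirichlet modes of the unit disk $\mathbb D$, extended by zero. Our normalization gives $|\partial_r\Phi^0|=1$ on $\partial\mathbb D$. In the three lemmas below, the constants $c,C>0$ do not depend on $R$.

**Lemma 1.** *There are $r_0<1$ and, for all large $R$, solitons $\Phi$ with the following properties as $R\to\infty$.*

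*(i) $\mu_\alpha\to j_\alpha^2$, and $\Phi\to\Phi^0$ in $H^1(\mathbb R^2)$, uniformly, and smoothly on compact subsets of $\mathbb D$.*

*(ii) $\rho>0$, and $\rho$ decreases for $r\ge r_0$. For each $\tau>0$, $R^2L\rho^2\to0$ uniformly on $r\ge1+\tau$.*

*(iii) $|\nabla\rho|+|\nabla e|\le C$ and $|\nabla\rho|^2\ge F(\rho^2)-C\rho^2$.*

*Proof.* We optimize the waveguide rather than the field. One has

$$F(I)=\min_{0<V\le R^2}[VI+F^*(V)],\qquad F^*(V)=\frac{V/R^2-1-\ln(V/R^2)}{L},$$

with the minimum at $V=W(I)$. On this interval $F^*$ is nonnegative, convex and decreasing.

Put $\bar\mu=1+4\max j_\alpha^2$, fix $\epsilon>0$ with $49\epsilon^2\bar\mu<1$, and let $r_0=1-2\epsilon$. Consider radial potentials $0<V\le R^2$ with

$$V\le1\ \text{ for } r<1-\epsilon,\qquad V\ge R^2/2\ \text{ for } r>1+\epsilon. \tag{4}$$

Let $\mu_\alpha(V)$ be the $k$th eigenvalue of $-\Delta+V$ in the sector $e^{im\theta}$. It is simple in that sector and at most $\bar\mu$. Let $f_\alpha$ be its normalized radial profile, positive at large $r$.

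Each profile solves $f''+f'/r=\Omega f$ with $\Omega=V+m^2/r^2-\mu_\alpha$. If $\Omega\ge\kappa^2$ on a half-line, comparison with $e^{-\kappa r}$ gives $f>0$ and $-f'/f\ge\kappa$ there. Thus $\ell=-f/f'$ lies in $(0,2/R]$ for $r\ge1+\epsilon$. It obeys

$$\ell'=-1+\ell/r+\Omega\ell^2 .$$

Followed inward, $\ell$ cannot reach zero, and $\ell'\ge-2$ as long as $\bar\mu\ell^2\le1$. Therefore $\ell\le7\epsilon<1$ down to $r_0$, that is,

$$f_\alpha>0,\qquad -f_\alpha'\ge f_\alpha\qquad(r\ge r_0). \tag{5}$$

Now minimize

$$\mathcal F(V)=\sum g_\alpha p_\alpha\mu_\alpha(V)+\int F^*(V).$$

By the uniform decay (5), the eigenvalues are continuous under weak-* convergence of $V$. Since $F^*$ is convex, a minimizer exists. The derivative of the eigenvalue sum with respect to $V$ is $\rho^2=\sum g_\alpha p_\alpha f_\alpha^2$. Hence the minimizer minimizes $V\rho^2+F^*(V)$ pointwise, so it is $W(\rho^2)$ truncated by (4). We must show that no truncation occurs.

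Along a subsequence, the modes converge weakly in $H^1$, strongly in $L^2$, and uniformly. The last follows from radial symmetry away from the origin and from $V\le1$ near it. The limit of $f_{01}$ is nonzero and, by (5), nonincreasing beyond $r_0$. Harnack's inequality then makes it positive for $r<1-\epsilon$. Again by (5), the limit of $\rho$ is positive exactly on a disk, of radius $r_*\in[1-\epsilon,1+\epsilon]$.

Inside this disk $V\le1/(L\rho^2)\to0$ locally uniformly, so the limits are Dirichlet modes. The $k-1$ zeros of $f_\alpha$ lie below $r_0<r_*$. By Sturm comparison they stay apart from each other and from the origin. Hence $\lim\mu_\alpha\ge j_\alpha^2/r_*^2$. Since $F^*(1)\to1$,

$$\liminf\mathcal F\ge\pi/r_*^2+\pi r_*^2 .$$

The trial potential equal to $1/L$ in $\mathbb D$ and $R^2$ outside gives $\limsup\mathcal F\le2\pi$. It follows that $r_*=1$, $\mu_\alpha\to j_\alpha^2$, and $\int_{r>1}F^*(V)\to0$.

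Take $\tau<\epsilon$. Because $F^*(R)\to1/2$, we have $V\ge R$ at some radius in $(1,1+\tau/2)$. The same holds at all larger radii, since $\rho$ decreases. The decay estimate then gives $\rho\le Ce^{-\tau\sqrt R/4}$ for $r\ge1+\tau$. This proves (ii) and shows that $V=W(\rho^2)$ everywhere. Strong $H^1$ convergence follows from $\|\nabla\varphi_a\|^2\le\mu_a\to\|\nabla\varphi_a^0\|^2$, and interior regularity completes (i).

Part (iii) is immediate for $r\le r_0$. For $r\ge r_0$, the inequality $(rf_\alpha')'\ge-\bar\mu rf_\alpha$ and (5) bound $|f_\alpha'|$. The potential cancels from the Wronskian of two profiles, so

$$r|f_\alpha'f_\gamma-f_\alpha f_\gamma'|\le C\int_r^\infty t f_\alpha f_\gamma\,dt\le Crf_\alpha f_\gamma .$$

Their logarithmic derivatives thus differ by $O(1)$, which bounds $\nabla e$. Finally,

$$\frac{d}{dr}\big[|\partial_r\Phi|^2-F(\rho^2)\big]=-\frac2r|\partial_r\Phi|^2+2\sum g_\alpha p_\alpha\Big(\frac{m^2}{r^2}-\mu_\alpha\Big)f_\alpha f_\alpha'\le-\bar\mu(\rho^2)'.$$

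Integrate to infinity and use $|\partial_r\Phi|^2=\rho'^2+\rho^2|\partial_re|^2$. ∎

By Lemma 1, $W\ge0$ tends to zero locally uniformly in $\mathbb D$ and to infinity uniformly on $r\ge1+\tau$. The min–max principle then shows that each eigenvalue of $h$, with its eigenspace, converges to the corresponding one for the Dirichlet disk. For large $R$, the kernel of $h-\mu_\alpha$ is therefore exactly the shell $\alpha$, and any fixed number of low levels are ordered as in the disk.

For a perturbation $\Phi+\xi+i\zeta$, the quadratic part of $H-\sum\mu_aM_{aa}$ is $Q(\xi)+Q_-(\zeta)$. These are the forms of

$$\mathcal L=\mathcal L_--K^*K,\qquad\mathcal L_-=h-\mu,\qquad K\xi=\sqrt{2L}\,W\,\Phi\cdot\xi .$$

The attractive term $K^*K$ is of order $R^2$ at the edge of the beam. The next two lemmas show that $Q$ nevertheless has a finite limit,

$$Q_0(\xi)=\int_{\mathbb D}\big(|\nabla\xi|^2-\xi\cdot\mu^0\xi\big)+\int_{\partial\mathbb D}|\xi|^2,\qquad\mu^0=\lim\mu .$$

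Its domain $\mathcal V$ consists of the fields in $H^1(\mathbb D;\mathbb R^N)$ with boundary value $\eta(\theta)\,\partial_r\Phi^0$. The scalar $\eta$ describes the displacement of the edge.

**Lemma 2.** *One has $Q(\xi)\ge-C\|\xi\|^2$. If $\|\xi_R\|=1$ and $Q(\xi_R)\le C$ as $R\to\infty$, a subsequence converges in $L^2(\mathbb R^2)$ to an element of $\mathcal V$, extended by zero.*

*Proof.* Following the idea behind Modica's gradient estimate [13], we compare with the slope of a flat edge, $\psi(\rho)=F(\rho^2)^{1/2}$. It satisfies

$$\psi\psi'=W\rho,\qquad \psi\psi''+\psi'^2=q:=W-2LW^2\rho^2 .$$

With $t=R^2L\rho^2$,

$$y:=\frac{\rho\psi'}{\psi}=\frac{t}{(1+t)\ln(1+t)}\in\Big[\frac1{1+t},1\Big],\qquad \frac{\rho^2\psi''}{\psi}=y\Big(\frac{1-t}{1+t}-y\Big)\in[-2,0].$$

The soliton equation gives $\Delta\rho=(W+|\nabla e|^2-e\cdot\mu e)\rho$. By Lemma 1(iii), the weight $\sigma=\psi(\rho)$ therefore obeys

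$$\Delta\sigma=\psi'\Delta\rho+\psi''|\nabla\rho|^2\le(q+C)\sigma .$$

Write $\xi=\sigma\chi$ and $\xi^\perp=\xi-(e\cdot\xi)e$. The potential terms of $Q$ are $q|\xi|^2+2LW^2\rho^2|\xi^\perp|^2-\xi\cdot\mu\xi$. Integration by parts now yields

$$Q(\xi)+C\|\xi\|^2\ge\int\sigma^2|\nabla\chi|^2+2LW^2\rho^2|\xi^\perp|^2, \tag{6}$$

first for compact support and then by density. This proves the lower bound.

Let $r_R$ be the radius where $\rho^2=1/R$, so that $r_R\to1$. For $r<r_R$ we have $1/2\le\sigma^2\le2$, and $\sigma\to1$ locally uniformly in $\mathbb D$. By (6), a subsequence of $\chi(r_R\,\cdot)$ converges to some $\xi^0$, weakly in $H^1(\mathbb D)$ and strongly in $L^2(\mathbb D)$ and $L^2(\partial\mathbb D)$.

No power is lost outside. Since $\sigma$ decreases for $r\ge r_R$,

$$|\xi(r,\theta)|\le\sqrt2\,|\chi(r_R,\theta)|+\int_{r_R}^r\sigma|\partial_r\chi|\,dr .$$

The ring $r_R<r<1+\tau$ thus carries power $O(\tau)+o(1)$. For the far region, take a smooth partition $\vartheta_1^2+\vartheta_2^2=1$ with $\vartheta_2=0$ for $r<1+\tau/2$ and $\vartheta_2=1$ for $r>1+\tau$. The lower bound and Lemma 1(ii) give

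$$Q(\xi)\ge Q(\vartheta_1\xi)+Q(\vartheta_2\xi)-C_\tau\ge\tfrac12R^2\|\vartheta_2\xi\|^2-C_\tau' .$$

Hence $\xi_R\to\xi^0$ in $L^2(\mathbb R^2)$.

It remains to find the boundary value. The ring $1/R\le\rho^2\le4/R$ shrinks to $\partial\mathbb D$. Its width is at least $cR^{-1/2}$, since $|\nabla\rho|\le C$. In it $LW^2\rho^2\ge cR/L$. By (6), it contains a circle on which $\int|\xi^\perp|^2d\theta\le CLR^{-1/2}\to0$. On these circles, $\chi$ tends in $L^2(d\theta)$ to the trace of $\xi^0$. Also $e\to-\partial_r\Phi^0|_{r=1}$ there, because $|\nabla e|\le C$. Thus $\xi^0\in\mathcal V$. ∎

**Lemma 3.** *Let $\Xi=\eta(\theta)\vartheta(r)\partial_r\Phi+\omega$. Here $\eta$ is a trigonometric polynomial, $\omega\in C_c^\infty(\mathbb D)$, and $\vartheta$ is smooth, zero for $r<1/4$ and one for $r>1/2$. Define $\Xi^0$ likewise from $\Phi^0$. Then the fields $\Xi^0$ are dense in $\mathcal V$. Moreover, $\Xi$ and $\mathcal L\Xi$ converge in $L^2$, and*

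$$\langle\mathcal L\Xi,\xi_R\rangle\to Q_0(\Xi^0,\xi^0)\quad\text{whenever }\xi_R\to\xi^0\in\mathcal V\text{ in }L^2 .$$

*Proof.* Density follows by approximating first the boundary value and then the remaining $H^1_0$ part.

Differentiating the soliton equation gives, for $T=\partial_r\Phi$,

$$\mathcal LT=-T/r^2-2\partial_\theta^2\Phi/r^3,\qquad \mathcal L(\eta T)=\eta\mathcal LT-(\eta''T+2\eta'\partial_\theta T)/r^2 .$$

The right-hand sides contain no large coefficient, and $\partial_\theta$ acts on $\Phi$ as a constant matrix. They therefore converge in $L^2(r>1/2)$ by Lemma 1(i). On compact subsets of $\mathbb D$ the convergence is smooth and the nonlinear terms tend to zero. So $\mathcal L\Xi$ tends to $(-\Delta-\mu^0)\Xi^0$ inside $\mathbb D$ and to zero outside.

On $\partial\mathbb D$, Bessel's equation gives $\partial_r\Xi^0=-\Xi^0$. Green's formula now produces exactly the boundary term of $Q_0$. ∎

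Next we diagonalize $Q_0$. For given $\eta=\sum\eta_ne^{in\theta}$, there is a unique $\xi^\eta\in\mathcal V$ with boundary value $\eta\,\partial_r\Phi^0$ such that, for each $a$, the function $\xi_a^\eta$ is orthogonal to the shell of $a$ while $(-\Delta-\mu_a^0)\xi_a^\eta$ lies in that shell.

In the vortex basis, the harmonic $\eta_n$ produces the angular indices $l=n\pm m$. For $|l|\ne m$ the radial profile is $J_{|l|}(j_\alpha r)$. For $|l|=m$ it is $rf'+f$ with $f=J_m(j_\alpha r)$. In both cases its logarithmic derivative at $r=1$ is $\Lambda_l$. A normalized mode has squared boundary slope $j_\alpha^2/\pi$. Hence

$$Q_0(\xi^\eta)=\int_{\partial\mathbb D}\xi^\eta\cdot(\partial_r\xi^\eta+\xi^\eta)=2\sum_{n\in\mathbb Z}D_{|n|}|\eta_n|^2 . \tag{7}$$

*Proof of Theorem 1(a).* For a field $\omega$, put $t_{ab}=\langle\omega_a,\varphi_b\rangle/\sqrt{p_a}$. The linearized constraint $M=M_0$ says that $t$ is antisymmetric for $\xi$ and symmetric for $\zeta$. In either case

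$$Q_-(\omega)=\sum_{a<b}(p_a-p_b)(\mu_b-\mu_a)t_{ab}^2+\sum_a\langle\tilde\omega_a,(h-\mu_a)\tilde\omega_a\rangle, \tag{8}$$

where $\tilde\omega_a$ is the part of $\omega_a$ orthogonal to all $N$ occupied modes. Under our hypotheses every term is nonnegative. The sum vanishes only if $\omega$ is $\Phi$ multiplied by a matrix commuting with $M_0$. These directions are tangent to $\mathcal O$, which settles the imaginary part $\zeta$. The same identity holds in the Dirichlet disk.

For the real part we first treat the limit. Let $w_{ab}=\int_{\partial\mathbb D}\eta\,\partial_r\varphi_a^0\,\partial_r\varphi_b^0$, a symmetric matrix. Green's formula shows that $\xi^\eta$ has $t_{ab}=w_{ab}/(\mu_a^0-\mu_b^0)$ between different shells. Within a shell $t_{ab}=0$, so $\xi^\eta$ satisfies the constraint. The same formula gives

$$(-\Delta-\mu^0_a)\xi_a^\eta=\sqrt{p_a}\sum_{b\in\text{shell of }a}w_{ab}\varphi_b^0 .$$

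Any constrained $\xi\in\mathcal V$ is therefore $\xi^\eta+\omega$ with a constrained $\omega\in H_0^1$. The cross term $Q_0(\xi^\eta,\omega)$ is the sum of $p_aw_{ab}t_{ab}(\omega)$ over pairs in one shell. It vanishes, because $p_a$ is constant on each shell and $t$ is antisymmetric. By (7) and (8), $Q_0(\xi)\ge0$. Equality holds only on the span of $\partial_x\Phi^0$ and $\partial_y\Phi^0$, which correspond to $n=\pm1$, and of the fields $A\Phi^0$ with $A$ antisymmetric and $[A,M_0]=0$.

Now let $v_l$ run over $\partial_x\Phi$, $\partial_y\Phi$, the fields $A\Phi$ for a basis of such $A$, and the fields $S\Phi$ for a basis of all real symmetric matrices $S$. Orthogonality to the $S\Phi$ is the constraint. The $v_l$ converge in $L^2$ to linearly independent fields $v_l^0$. We claim that $Q>0$ on their orthogonal complement for large $R$.

Suppose not. The essential spectrum of $\mathcal L$ starts at $R^2-\max\mu_a>0$. Along a sequence, the constrained Rayleigh quotient then has a normalized minimizer with

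$$\mathcal L\xi_R=\lambda_R\xi_R+\sum_l\gamma_lv_l,\qquad -C\le\lambda_R\le0 .$$

Testing with fields in $C_c^\infty(\mathbb D)$ dual to the $v_l^0$ shows that the $\gamma_l$ are bounded. Lemma 2 gives a limit $\xi^0\in\mathcal V$ of norm one, orthogonal to all $v_l^0$. Test the equation with $\Xi$, pass to the limit by Lemma 3, and let $\Xi^0\to\xi^0$. This gives $Q_0(\xi^0)=\lim\lambda_R\le0$, a contradiction.

Fix such a large $R$. The Hessian is positive on constrained directions normal to $\mathcal O$. It is coercive there in $H^1$, since its essential spectrum is positive. The set $M=M_0$ is a smooth manifold, because the components are linearly independent. Taylor's formula on it gives, near $\mathcal O$,

$$H(\Psi)-H(\Phi)\ge c_R\,\mathrm{dist}_{H^1}(\Psi,\mathcal O)^2 . \tag{9}$$

A general nearby solution has a conserved matrix $M$ close to $M_0$. Multiplying it by the constant matrix $M_0^{1/2}M^{-1/2}$ puts it on this manifold for all $z$. While the solution is near $\mathcal O$, this changes both the field and $H$ by $O(|M-M_0|)$. Conservation of $H$, Eq. (9), and continuity in $z$ prove stability. ∎

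*Proof of Theorem 1(b).* We use an index count of the Jones–Grillakis type [14]. For large $R$, the operator $\mathcal L_-$ has the same number $\nu$ of negative eigenvalues as its Dirichlet limit. Take $\eta=\cos n\theta$. The $\nu$ negative Dirichlet modes are $Q_0$-orthogonal to $\xi^\eta$, by the definition of $\xi^\eta$. By (7), together with $\xi^\eta$ they span a space of dimension $\nu+1$ on which $Q_0<0$. This space is orthogonal to the limit of $\ker\mathcal L_-$.

Approximate it by fields $\Xi^0$ with the same orthogonality. If $\Pi$ projects onto $\ker\mathcal L_-$, then $\Pi\Xi\to0$ and $Q(\Pi\Xi)\le0$. Lemma 3 gives $Q(\Xi-\Pi\Xi)\le Q_0(\Xi^0)+o(1)$. So for large $R$, which we now fix, $Q<0$ on a space $Z\perp\ker\mathcal L_-$ of dimension $\nu+1$.

Consider the compact self-adjoint operators

$$B(\Gamma)=K\mathcal L_-(\mathcal L_-^2+\Gamma^2)^{-1}K^*,\qquad B(0)=K\mathcal L_-^{-1}K^*,$$

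where the inverse is set to zero on the kernel. Since zero is isolated in the spectrum of $\mathcal L_-$, they are norm continuous for $\Gamma\ge0$. They tend to zero as $\Gamma\to\infty$. If $B(0)\le1$, every nonzero $\xi\in Z$ would satisfy

$$Q_-(\xi-\mathcal L_-^{-1}K^*K\xi)=Q_-(\xi)-2\|K\xi\|^2+\langle K\xi,B(0)K\xi\rangle\le Q(\xi)<0 .$$

This would give $\mathcal L_-$ at least $\nu+1$ negative eigenvalues. Hence the top eigenvalue of $B(0)$ exceeds one, and $B(\Gamma)v=v$ for some $\Gamma>0$ and $v\ne0$. The pair

$$\xi=\mathcal L_-(\mathcal L_-^2+\Gamma^2)^{-1}K^*v,\qquad\zeta=\Gamma(\mathcal L_-^2+\Gamma^2)^{-1}K^*v$$

satisfies $\Gamma\xi=\mathcal L_-\zeta$ and $\Gamma\zeta=-\mathcal L\xi$. It is a growing mode of the linearized equation.

Nonlinear instability follows by Grenier's method [15]. Work in the frame rotating with $e^{-i\mu z}$. Let $\Gamma$ now be the largest real eigenvalue of the linearization, with eigenfunction $Y_1$. The essential spectrum is imaginary, so $2\Gamma,3\Gamma,\dots$ lie in the resolvent set. We can therefore solve successively for $Y_l\in H^2$ such that

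$$\Phi+\sum_{l=1}^{l_0}e^{l\Gamma z}Y_l$$

satisfies the equation for $z\le0$ with an $L^2$ error $O(e^{(l_0+1)\Gamma z})$.

The nonlinearity is globally Lipschitz. Choose $l_0\Gamma$ larger than its Lipschitz constant. By Gronwall's inequality, the exact solution with the same value at $z_0$ equals $\Phi+e^{\Gamma z}Y_1+O(e^{2\Gamma z})$ in $L^2$ on $[z_0,0]$, uniformly in $z_0$. Vectors tangent to the orbit of $U(N)$ and translations have bounded linear evolution, so $Y_1$ is not tangent to it. At a fixed, sufficiently negative $z$, the solution is thus a fixed distance from that orbit. Its initial value tends to $\Phi$ in $H^1$ as $z_0\to-\infty$. ∎

We now unbalance the two higher components of (0,+1,−1). This leads to the dipole-mode solitons of Ref. [3].

**Theorem 2.** *Take a stable (0,+1,−1) soliton from Theorem 1 with $P_{01}>P_{11}$. For all $P_2\ne P_3$ close enough to $P_{11}$, there is a soliton with real profiles $(u_1,u_2,u_3)$ and powers $(P_{01},P_2,P_3)$. Its parities in $(x,y)$ are (even, even), (odd, even) and (even, odd), and $\beta_2\ne\beta_3$. It is stable up to phases, translations and rotations.*

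*Proof.* Let $\Sigma$ be a small slice through $\Phi$, orthogonal to $\mathcal O$ in $L^2$. By coercivity and the implicit function theorem, for each $M$ near $M_0$ there is a unique minimizer $\Psi_M$ of $H$ among fields in $\Sigma$ with Gram matrix $M$. It depends continuously on $M$, and $H$ grows quadratically away from it.

Fix $M=\mathrm{diag}(p_1,p_2,p_3)$. Minimizing $H$ at this $M$ in a tube around $\mathcal O$ reduces to minimizing $H(\Psi_{U^{-1}MU})$ over the compact group $G=U(1)\times U(2)$. Minimizers therefore exist, and minimizing sequences are compact up to translations. As in Theorem 1(a), the set of minimizers is stable. It remains to identify it.

A minimizer solves $h\Psi=\mu\Psi$ with a Hermitian matrix $\mu$. Since $\mu M=\int(h\Psi)\Psi^\dagger$ is Hermitian, $\mu$ commutes with $M$ and is diagonal. By closeness to $\mathcal O$, the components are the three lowest modes of $h$.

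Suppose $\mu_2=\mu_3$. As in "no unfilled shells" arguments [9], replace $\varphi_2,\varphi_3$ by another orthonormal basis of their span. This keeps $M$ and stays in the tube. Because $p_2\ne p_3$, the basis can be chosen so that the intensity changes from $I$ to some $\tilde I\ne I$. Then $H$ changes by

$$\int\big[F(\tilde I)-F(I)-F'(I)(\tilde I-I)\big],$$

which is negative by strict concavity. So $\mu_2\ne\mu_3$. The three eigenvalues are simple, and the minimizer is real up to phases.

Up to a translation and a sign, a real minimizer equals $O\Psi_{O^TMO}$, with $O\in O(2)$ acting on the last two components. The map $\Psi\mapsto O\Psi(O^{-1}\mathbf r)$ preserves $\Phi$, $\Sigma$ and $H$. Uniqueness in the slice therefore gives

$$O\Psi_{O^TMO}(\mathbf r)=\Psi_M(O\mathbf r).$$

For diagonal $O$ this yields the stated parities. For general $O$ it shows that all minimizers are copies of $\Psi_M$. ∎

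By unitary invariance, Theorem 2 provides the exact solutions

$$E_1=u_1e^{-i\beta_1z},\qquad E_\pm=\big(u_2e^{-i\beta_2z}\pm iu_3e^{-i\beta_3z}\big)/\sqrt2 .$$

They start arbitrarily close to (0,+1,−1). At $z=\pi/(2|\beta_2-\beta_3|)$ the two vortex rings have turned into crossed dipoles, while the total intensity has not changed at all. This agrees with the modulations described in Ref. [3]. In our regime they are a slow drift along the orbit and never lead to breakup. They also show that $G$ cannot be reduced to phase shifts in Theorem 1.

In conclusion, zero angular momentum does not by itself stabilize a multicomponent soliton. For ordered closed shells at strong saturation, stability is decided by the stiffnesses $D_n$ of the beam edge. Our power threshold is not explicit, so the theorems do not certify the particular parameter values simulated in Ref. [3]. The borderline case $\min_{n\ge2}D_n=0$, inverted mode populations with all $D_n>0$, and the anisotropic photorefractive model are not covered.

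---

[1] A. S. Desyatnikov, Yu. S. Kivshar, and L. Torner, Prog. Opt. **47**, 291 (2005).

[2] Z. H. Musslimani, M. Segev, and D. N. Christodoulides, Opt. Lett. **25**, 61 (2000).

[3] A. S. Desyatnikov, Yu. S. Kivshar, K. Motzek, F. Kaiser, C. Weilnau, and C. Denz, "Multicomponent dipole-mode spatial solitons," arXiv:nlin/0201054.

[4] J. Yang and D. E. Pelinovsky, Phys. Rev. E **67**, 016608 (2003).

[5] A. S. Desyatnikov and Yu. S. Kivshar, Phys. Rev. Lett. **87**, 033901 (2001); M. S. Bigelow, Q-H. Park, and R. W. Boyd, Phys. Rev. E **66**, 046631 (2002).

[6] A. S. Desyatnikov *et al.*, arXiv:nlin/0409042; A. S. Desyatnikov, D. E. Pelinovsky, and J. Yang, J. Math. Sci. **151**, 3091 (2008).

[7] E. Chávez Nambo and O. Sarbach, arXiv:2605.27529.

[8] M. Grillakis, J. Shatah, and W. Strauss, J. Funct. Anal. **94**, 308 (1990); S. De Bièvre and S. Rota Nodari, arXiv:1605.02523.

[9] V. Bach, E. H. Lieb, M. Loss, and J. P. Solovej, Phys. Rev. Lett. **72**, 2981 (1994); D. Gontier, M. Lewin, and F. Q. Nazar, Arch. Ration. Mech. Anal. **240**, 1203 (2021); F. Manganello, arXiv:2612.16872.

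[10] Lord Rayleigh, *The Theory of Sound*, Vol. 1; B. Osting and C.-Y. Kao, Appl. Math. Optim. **69**, 123 (2014).

[11] T. Cazenave, *Semilinear Schrödinger Equations* (AMS, 2003).

[12] G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed. (Cambridge, 1944), §15.28.

[13] L. Modica, Commun. Pure Appl. Math. **38**, 679 (1985).

[14] C. K. R. T. Jones, Ergodic Theory Dynam. Systems **8\***, 119 (1988); M. Grillakis, Commun. Pure Appl. Math. **41**, 747 (1988).

[15] E. Grenier, Commun. Pure Appl. Math. **53**, 1067 (2000).
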